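# The critical velocity of colliding vector solitons beyond the Melnikov approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ueda–Kath model for the collision of two orthogonally polarized solitons with cross-phase modulation coefficient $\beta$. Goodman and Haberman estimated its critical velocity for capture by linearizing the width mode and evaluating a Melnikov integral. We treat the model without linearization and prove that, for small $\beta$, it has a unique critical velocity
$$v_c=S\,K\beta^{1/5}e^{-T/(\pi\sqrt\beta)}\,[1+O(\beta^{1/5})].$$
Here $K$ and $T$ are the constants of the Melnikov formula, and $S$ is a Stokes constant that the Melnikov method replaces by $1$. We express $S$ as a series of positive rational numbers and show that $3<S<4$. The earlier formula is therefore asymptotically too small by a factor greater than three. We also prove that there are infinitely many two-pass resonance windows, and we locate them. The proofs use no numerical computation.

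## I. Introduction

Solitary waves of non-integrable equations exchange energy with internal vibrations when they collide, and very different models show the same outcome. Fast waves meet once and separate. Waves slower than a critical velocity $v_c$ are captured, except in narrow windows where they meet again and escape. This has been seen for $\phi^4$ kinks [1], for kinks crossing a defect [2], and for polarized pulses in optical fibers [3].

Goodman and Haberman explained these features within collective-coordinate models. They computed $v_c$ from a Melnikov integral and located the windows by matched expansions, first for a sine-Gordon kink and a defect [4], and then for the Ueda–Kath model [5] of vector solitons [6]. Later work recast the calculation as a separatrix map [7,8].

The Melnikov integrals of [4,6] are exponentially small, so it is not automatic that they give the leading term. Gomide, Guardia and Seara [9] proved that the integral does give the critical velocity of the sine-Gordon model. We know of no corresponding proof for vector solitons, and of no improvement on the formula of [6]. We show here that for vector solitons the Melnikov prediction fails, and we find the correct asymptotics.

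Section II recalls the physical problem and the earlier results. Section III introduces the model and states two theorems. In section IV we compute the exponentially small excitation of the width at zero energy. Section V deduces the critical velocity and the resonances. Section VI compares the results with the linearized theory, and section VII concludes.

## II. Physical problem and prior results

The envelopes of the two polarizations in a birefringent fiber satisfy
$$
iA_t+A_{zz}+(|A|^2+\beta|B|^2)A=0,\qquad iB_t+B_{zz}+(|B|^2+\beta|A|^2)B=0. \tag{1}
$$
Tan and Yang [3] simulated collisions between a soliton in $A$ and an identical soliton in $B$. They found a critical velocity and resonant reflections, both in (1) and in its variational reduction.

For small $\beta$, the leading term of the formula obtained in [6] is
$$
v_c^{\rm Mel}=K\beta^{1/5}e^{-T/(\pi\sqrt\beta)}, \tag{2}
$$
where
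$$
T=\int_0^\pi\Big(\frac{\sin^3y}{2(\sin y-y\cos y)}\Big)^{1/2}dy,\qquad
K=\frac{48\sqrt3}{25\,\Gamma(8/5)}\Big(\frac{25\pi^3}{2}\Big)^{1/5}. \tag{3}
$$
We have rewritten their coefficient using the reflection formula for $\Gamma$. Their second term is smaller by a factor of order $\beta^{1/5}$.

In other problems it is known that an exponentially small Melnikov integral can give the wrong prefactor [10]. The right one is then a Stokes constant of an inner equation near a complex singularity, as in Kruskal and Segur [11] and Hakim and Mallick [12]. Showing that this constant is nonzero is a separate task, sometimes done with computer assistance [13]. We follow [12,14–16] in extracting it from the late terms of a divergent series. The use of inductive bounds on those terms is closest to Costin, Costin and Kohut [15].

## III. The model equations

In the normalization of [6], the Ueda–Kath equations for the separation $X$ and the width $w$ are
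$$
\frac{d^2X}{dt^2}=\frac{16\beta}{w^2}F'(\alpha),\qquad
\frac{d^2w}{dt^2}=\frac{16}{\pi^2w^2}\Big(\frac1w-1+3\beta G(\alpha)\Big),\qquad \alpha=\frac Xw, \tag{4}
$$
with
$$
F(\alpha)=\frac{\alpha\cosh\alpha-\sinh\alpha}{\sinh^3\alpha},\qquad G=-(\alpha F)'. \tag{5}
$$
The function $F$ is even and positive, and $F\sim4(\alpha-1)e^{-2\alpha}$ as $\alpha\to\infty$. It decreases for $\alpha>0$, because $F'\sinh^4\alpha=\frac32\sinh2\alpha-\alpha(2+\cosh2\alpha)$ has no positive Taylor coefficient.

The *incoming solution* with velocity $v>0$ satisfies $X\to-\infty$, $dX/dt\to v$, $w\to1$ and $dw/dt\to0$ as $t\to-\infty$. The coupling terms decay exponentially along any such solution, so the integral equations from $t=-\infty$ are a contraction in an exponentially weighted space. The solution therefore exists, is unique up to a time shift, and is smooth in $v$.

A *pass* is a zero of $X$. A solution *turns* if $dX/dt$ vanishes. An *exact two-pass resonance* is an incoming solution with two passes for which $dX/dt\to-v$, $w\to1$ and $dw/dt\to0$ as $t\to+\infty$.

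### A. Statement of results

**Theorem 1.** *For all sufficiently small $\beta$ there is a number $v_c>0$ with the following property. If $v\ge v_c$, then $X$ increases monotonically to $+\infty$. If $0<v<v_c$, the solution turns and makes a second pass. Moreover,*
$$
v_c=S\,K\beta^{1/5}e^{-T/(\pi\sqrt\beta)}\,[1+O(\beta^{1/5})],\qquad
S=\sum_{n\ge0}b_n=1+\frac9{10}+\frac{1263}{2600}+\cdots. \tag{6}
$$
*The $b_n$ are the positive rational numbers generated by (23), and $3<S<4$.*

**Theorem 2.** *For all sufficiently small $\beta$, the exact two-pass resonances with $v_c^2\le v<v_c$ form one increasing sequence $v_n\to v_c$, $n\ge n_0$, where $n_0\sim2/(\pi v_c)$. Each $v_n$ lies in an open interval of velocities that escape after exactly two passes. Between $v_n$ and $v_{n+1}$ there is a velocity with at least three passes. Uniformly for $n_0\le n\le\exp(v_c^{-1/12})$,*
$$
v_c^2-v_n^2=\frac{16}{\pi^2(2n+1)^2}\Big[1+\frac1{\ln n}+O\Big(\frac{\ln\ln n}{\ln^2n}\Big)\Big]. \tag{7}
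$$

### B. An exact change of variables

The uncoupled width equation is a radial Kepler problem (see the review [17]), so Binet's transformation makes it harmonic. Set
$$
\lambda=\frac1{\pi\sqrt\beta},\quad m=\frac{\pi^2}3,\quad P=\frac1{4\sqrt\beta}\frac{dX}{dt},\quad x=1-\frac1w,\quad q=\frac\pi4\frac{dw}{dt},\quad ds=\frac{4\sqrt\beta}{w^2}dt .
$$
With $\zeta=x+iq$, and a dot for $d/ds$, system (4) becomes exactly
$$
\dot X=\frac P{(1-x)^2},\qquad \dot P=F'(\alpha),\qquad \dot\zeta=-i\lambda\zeta+\frac{iG(\alpha)}{m\lambda},\qquad \alpha=(1-x)X. \tag{8}
$$
It conserves
$$
h=\tfrac12P^2+\tfrac12m\lambda^2|\zeta|^2-U,\qquad U(X,x)=(1-x)F(\alpha), \tag{9}
$$
and $U_x=G(\alpha)$. An incoming solution has $h=v^2/(32\beta)$. The system is invariant under the mirror map $(X,P)\to(-X,-P)$ and the time reversal $(s,P,\zeta)\to(-s,-P,\bar\zeta)$.

Below, $\lambda$ is large, and $c,C$ denote positive constants independent of $\lambda$. The symbol $\asymp$ means that two quantities have a ratio between $c$ and $C$.

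## IV. Determination of the energy change

### A. The separatrix in complex time

Let $u(X)=\int_0^X(2F)^{-1/2}$, and let $X_S(u)$ be its inverse.

**Lemma 1.** *$X_S$ continues analytically to $|\operatorname{Im}u|\le T$, $u\ne\pm iT$, with $|\operatorname{Im}X_S|<\pi$. As $|u|\to\infty$, $|F(X_S)|\asymp|u|^{-2}$ and $|X_S|\asymp\ln|u|$. Near $iT$ there is a convergent expansion in powers of $(T+iu)^{2/5}$,*
$$
X_S=i(\pi-r),\qquad r=a(T+iu)^{2/5}\big[1+O(|T+iu|^{6/5})\big],\qquad a^5=\frac{25\pi}2. \tag{10}
$$

*Proof.* The numerator of $F$ is a multiple of $X^{3/2}I_{3/2}(X)$, whose zeros are purely imaginary [18, §15.25]. Also $\sin y-y\cos y>0$ for $0<y\le\pi$. Hence $u(X)$ is analytic in the strip $|\operatorname{Im}X|<\pi$, and it maps $[0,i\pi]$ onto $[0,iT]$. The identity
$$
F(i\pi+y)=F(y)+i\pi\frac{\cosh y}{\sinh^3y} \tag{11}
$$
gives $F=\pi r^{-3}[1+O(r^3)]$ at $X=i(\pi-r)$, and integration gives (10).

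For $y>0$, (11) lies in the open first quadrant. So $\arg(du/dy)$ starts at $3\pi/4$ and stays in $(3\pi/4,\pi)$. By symmetry, $|\operatorname{Im}u|>T$ on the boundary of the strip, except at $\pm i\pi$.

Now follow $dX/du=\sqrt{2F}$ along horizontal lines, starting from the imaginary axis, or from (10) and its conjugate if $\operatorname{Im}u=\pm T$. The trajectory cannot reach the boundary. It cannot escape in finite time either, since $F$ is bounded at infinity. Finally, $F'/F\to\mp2$ as $\operatorname{Re}X\to\pm\infty$, so $u^2\sim1/(2F)$. ∎

### B. The zero-energy solution

Take $h=0$, and use $u$ as the independent variable through $X=X_S(u)$. Eliminating $P$ by (9), we obtain for $Z=(x,q)$
$$
\frac{dZ}{du}=J\Big(\lambda q,\,-\lambda x+\frac{U_x}{m\lambda}\Big),\qquad
J=(1-x)^2\Big[\frac{U-\frac12m\lambda^2(x^2+q^2)}{F(X_S)}\Big]^{-1/2}. \tag{12}
$$
Write the right side as $\lambda(q,-x)+N(u,Z)$. We work in the half-strip
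$$\mathcal S=\{\operatorname{Re}u\le0,\ |\operatorname{Im}u|\le T-\kappa/\lambda\},$$
where $\kappa$ is a large constant. Let $d$ be the distance from $u$ to $\pm iT$, and put
$$
\ell=\min\{d^{2/5},1/\ln(2+d)\},\qquad g=\frac{|F(X_S)|}{\lambda^2\ell},\qquad \mu=\frac g\ell .
$$
For bounded $d$, $g\asymp\lambda^{-2}d^{-8/5}$ and $\mu\asymp(\lambda d)^{-2}$. For large $d$, both are $(\lambda d)^{-2}$ times a power of $\ln d$. Since $d(u-t)^2\ge d(u)^2+t^2$ for $t\ge0$,
$$
g(u-t)\le Cg(u),\qquad \int_0^\infty\frac gd(u-t)\,dt\le Cg(u),\qquad \lambda\int_0^\infty\mu(u-t)\,dt\le\frac C\kappa. \tag{13}
$$

**Lemma 2.** *If $\kappa$ and then $\lambda$ are large, (12) has an analytic solution on $\mathcal S$ with $|Z|\le Cg$. It is real for real $u$.*

*Proof.* By Lemma 1, $U$ is analytic and $O(|F|)$ on a disc $|x|\le c\ell$. Cauchy's estimate gives $\partial_x^kU=O(|F|\ell^{-k})$. On a ball $|Z|\le C_1g$, both $|x|/\ell$ and $\lambda^2|Z|^2/|F|$ are $O(\mu)$. Writing $D$ for the derivative in $Z$, we get $J=1+O(\mu)$, $DJ=O(1/\ell)$, and
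$$
|DN|\le C\lambda\mu. \tag{14}
$$
Let $\mathcal R(t)$ be the rotation generated by $(x,q)\mapsto(q,-x)$, and consider
$$
Z(u)=\int_0^\infty\mathcal R(\lambda t)\,N(u-t,Z(u-t))\,dt .
$$
Here $N(u,0)=(0,G(X_S)/(m\lambda))$, with $G(X_S)=O(\lambda^2g)$ and $dG(X_S)/du=O(\lambda^2g/d)$. One integration by parts bounds the image of $Z=0$ by $\frac12C_1g$, which fixes $C_1$. By (13) and (14), the map has Lipschitz constant $C/\kappa$ in the norm $\sup|Z|/g$, so it is a contraction. ∎

Let $q_0$ be the value of $q$ at $u=0$. By symmetry, this solution would leave the collision without oscillation if $q_0$ were zero. We now compute $q_0$.

### C. The inner problem and the matching

Put $\epsilon=\lambda^{-2/5}$ and
$$
z=\lambda(T+iu),\qquad x=-\frac{\epsilon a}\pi Y,\qquad q=-\frac{i\epsilon a}\pi Q,\qquad \mathbf Y=(Y,Q). \tag{15}
$$
Equation (12) becomes $d\mathbf Y/dz=\mathsf A\mathbf Y+N_\lambda(z,\mathbf Y)$, where $\mathsf A(Y,Q)=(Q,Y)$. Call the solution of Lemma 2 $\mathbf Y_\lambda$.

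For $|z|\le2c_1\lambda$ with $c_1$ small, and $|Y|\le c|z|^{2/5}$, we have
$$
\pi+i\alpha=r+x(\pi-r)=\epsilon aR\,[1+O(\epsilon|z|^{2/5})],\qquad R=z^{2/5}-Y .
$$
Up to the same relative error, $U=\pi(\epsilon aR)^{-3}$ and $U_x=-3\pi^2(\epsilon aR)^{-4}$. Dropping the errors gives the inner system
$$
\frac{dY}{dz}=J_\infty Q,\qquad \frac{dQ}{dz}=J_\infty\Big(Y-\frac{18}{25R^4}\Big),\qquad
J_\infty=z^{-3/5}\Big[R^{-3}-\frac{25}{12}(Y^2-Q^2)\Big]^{-1/2}. \tag{16}
$$
We write its right side as $\mathsf A\mathbf Y+N_\infty$.

Both $J$ and $J_\infty$ equal $1$ at $\mathbf Y=0$. On a ball $|\mathbf Y|\le C|z|^{-8/5}$, Cauchy's estimate gives $D(J-J_\infty)=O(\epsilon)$, and hence $J-J_\infty=O(\epsilon|z|^{-8/5})$. It follows that
$$
|DN_\infty|\le C|z|^{-2},\qquad |D^2N_\infty|\le C|z|^{-2/5},\qquad |D(N_\lambda-N_\infty)|\le C\epsilon|z|^{-8/5}. \tag{17}
$$
At $\mathbf Y=0$, the difference $N_\lambda-N_\infty$ is $O(\epsilon|z|^{-6/5})$, and its $z$-derivative is $O(\epsilon|z|^{-11/5})$.

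The propagator $e^{\mathsf Az}$ is unitary along vertical lines. The contraction of Lemma 2, now along downward rays, gives a unique solution $\mathbf Y_\infty=O(|z|^{-8/5})$ of (16) in
$$
\mathcal H=\{\operatorname{Im}z\le0,\ |z|\ge\kappa\}\cup\{0\le\operatorname{Im}z\le1,\ |\operatorname{Re}z|\ge\kappa\}.
$$
Powers of $z$ are continued from the positive axis through the lower half-plane. We take $\kappa$ large enough for both constructions.

Let $E=\mathbf Y_\lambda-\mathbf Y_\infty$ and $z_1=c_1\lambda$. For real $z\in[\kappa,z_1]$, integrate the equation for $E$ upward from $z-iz_1$. The starting value is $O(\lambda^{-8/5})=O(\epsilon z_1^{-6/5})$. The forcing at $\mathbf Y=0$ contributes $O(\epsilon|z|^{-6/5})$ after one integration by parts. The other terms are $O(\epsilon|z|^{-16/5})+O(|z|^{-2}|E|)$. Gronwall's inequality gives
$$
|E(z)|\le C\epsilon z^{-6/5},\qquad \kappa\le z\le z_1. \tag{18}
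$$

For real $z$, both vector fields are real on real arguments. Subtracting the conjugate equations gives
$$
\frac d{dz}\operatorname{Im}\mathbf Y_j=(\mathsf A+B_j)\operatorname{Im}\mathbf Y_j,\qquad j=\lambda,\infty,
$$
where $B_j$ is the mean of $DN_j$ over the segment from $\bar{\mathbf Y}_j$ to $\mathbf Y_j$. By (14) and (17), $|B_j|\le Cz^{-2}$, on $[\kappa,\lambda T]$ and $[\kappa,\infty)$ respectively. By (17) and (18), $|B_\lambda-B_\infty|\le C\epsilon z^{-8/5}$ on $[\kappa,z_1]$.

Consider the solutions $e^{-z}\psi_j$ of these linear equations normalized by
$$\psi_\lambda(\lambda T)=(0,-2),\qquad \psi_\infty(\infty)=(1,-1).$$
The matrix $e^{(1+\mathsf A)t}$ has norm one for $t\le0$. The backward integral equations therefore give
$$
\psi_\infty=(1,-1)+O(1/z),\qquad \psi_\lambda=(1,-1)+O\big(1/z+e^{2(z-\lambda T)}\big).
$$
The two functions differ by $O(1/\lambda)$ at $z_1$. Since $B_\lambda-B_\infty$ has integral $O(\epsilon)$, they differ by $O(\epsilon)$ at $\kappa$.

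The Wronskian of the inner linear equation tends to a nonzero limit, so every solution independent of $e^{-z}\psi_\infty$ is unbounded. Hence, for a real constant $\Theta$,
$$
\operatorname{Im}\mathbf Y_\infty=\Theta e^{-z}\psi_\infty . \tag{19}
$$
At $z=\lambda T$, that is $u=0$, we have $\operatorname{Im}\mathbf Y_\lambda=(0,\pi q_0/(\epsilon a))$. Thus
$$\operatorname{Im}\mathbf Y_\lambda=-\frac{\pi q_0e^{\lambda T}}{2\epsilon a}\,e^{-z}\psi_\lambda .$$
Comparing the two expressions at $z=\kappa$ by (18), we obtain
$$
q_0=-\frac{2a}\pi\,\epsilon\,e^{-\lambda T}\,[\Theta+O(\epsilon)]. \tag{20}
$$

### D. Evaluation of the Stokes constant

Along $\mathbf Y_\infty$, define the inner time
$$\tau=z+\int_{-i\infty}^z(J_\infty-1)\,dz=z+O(1/z).$$
This can be inverted for $\operatorname{Im}\tau\le0$ and $|\tau|\ge\kappa'$, with $\kappa'$ large. Let $\xi=z^{2/5}$. Then (16) gives $\xi_\tau^2=\frac4{25}R^{-3}-\frac13(Y^2-Q^2)$, and differentiation yields
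$$
\xi_{\tau\tau}=-\frac6{25}R^{-4},\qquad Y-Y_{\tau\tau}=\frac{18}{25}R^{-4},\qquad R=\xi-Y. \tag{21}
$$

**Late terms.** System (16) is invariant under
$$(Y,Q)(z)\mapsto e^{-2\pi i/5}\big(\overline{Y(-\bar z)},\,-\overline{Q(-\bar z)}\big),$$
and by uniqueness so is $\mathbf Y_\infty$. The bounded functions $\Phi=\tau^{8/5}Y$ and $\Phi=\tau^{-2/5}\xi$ therefore satisfy $\Phi(-\bar\tau)=\overline{\Phi(\tau)}$.

For real $z>0$, (19) gives $\operatorname{Im}J_\infty=O(z^{-2/5}e^{-z})$, and the same bound follows for $\operatorname{Im}\tau$. So for real $\tau>0$,
$$\operatorname{Im}\xi=O(e^{-\tau}),\qquad \operatorname{Im}Y=[\Theta+O(1/\tau)]e^{-\tau}.$$

As a function of $\eta=\tau^2$, each $\Phi$ is analytic outside a disc, apart from a jump $-2i\operatorname{Im}\Phi$ across the positive axis. Apply Cauchy's formula to $\Phi/\eta$ and expand the kernel. Away from the cut, this gives an asymptotic series $\Phi\sim\sum\Phi_n\tau^{-2n}$ with
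$$
\Phi_n=\frac2\pi\int_{\kappa'}^\infty\operatorname{Im}\Phi(\tau)\,\tau^{2n-1}d\tau+O(\kappa'^{\,2n}).
$$
In particular, $Y\sim\tau^{-8/5}\sum Y_n\tau^{-2n}$, and
$$
\lim_{n\to\infty}\frac{Y_n}{\Gamma(2n+8/5)}=\frac{2\Theta}\pi. \tag{22}
$$

**The recursion.** The series hold in sectors, so they can be differentiated and they solve (21) formally. Write
$$
R\sim\tau^{2/5}\Big(1-\sum_{n\ge1}y_n\tau^{-2n}\Big),\qquad R^{-4}\sim\tau^{-8/5}\sum_{n\ge0}f_n\tau^{-2n},
$$
and define
$$
D_n=(10n-2)(10n+3),\quad \gamma_n=\frac{\Gamma(2n+8/5)}{\Gamma(8/5)},\quad b_n=\frac{f_n}{\gamma_n},\quad S_n=\sum_{k=0}^nb_k .
$$
Note that $\gamma_n=D_n\gamma_{n-1}/25$. The second equation of (21) gives $Y_n=\frac{18}{25}\gamma_nS_n$, and the first gives $y_n=6f_n/D_n+Y_{n-1}$.

Logarithmic differentiation of $(1-\sum y_n\tau^{-2n})^{-4}$ gives $f_n=4y_n+\rho_n$, with $\rho_n$ as below. Together these relations yield $b_0=1$ and
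$$
b_n=\frac{72S_{n-1}+25\rho_n/\gamma_{n-1}}{100n^2+10n-30},\qquad
\rho_n=\sum_{k=1}^{n-1}\Big(1+\frac{3k}n\Big)y_kf_{n-k}. \tag{23}
$$
By induction, all $y_n$ and $b_n$ are positive rational numbers. The first values are $b_1=9/10$, $y_1=117/125$ and $b_2=1263/2600$.

**Bounds.** Dropping $\rho_n$ for $n\ge3$ gives
$$
S\ge S_2\Big(1+\frac{72}{900}\Big)\Big(1+\sum_{n\ge4}\frac{0.72}{n(n+1)}\Big)>2.38\cdot1.08\cdot1.18>3 .
$$

For the upper bound, use $y_k\le f_k/4$, the log-convexity inequality $\gamma_k\gamma_{n-k}\le\gamma_1\gamma_{n-1}$, and Cauchy–Schwarz:
$$
\frac{25\rho_n}{\gamma_{n-1}}\le\frac{25}{\gamma_{n-1}}\cdot\frac58\sum_{k=1}^{n-1}f_kf_{n-k}\le65\sum_{k=1}^{n-1}b_k^2 .
$$
Let $n\ge3$, and suppose $b_k\le4/k^2$ for $3\le k<n$. Then $S_{n-1}<3.97$ and $\sum_{k=1}^{n-1}b_k^2<1.4$. So (23) gives $b_n<(288+91)/(100n^2)<4/n^2$. Hence $S<4$, and $S-S_n<4/n$ for $n\ge2$.

Equation (22) now gives $\Theta=9\pi S/(25\,\Gamma(8/5))$, which is nonzero. With (20),
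$$
\nu:=2\sqrt m\,\lambda|q_0|=\frac{12\sqrt3\,\pi a}{25\,\Gamma(8/5)}\,S\,\lambda^{3/5}e^{-\lambda T}\,[1+O(\lambda^{-2/5})]. \tag{24}
$$
The next section shows that $\nu^2/2$ is, to leading order, the energy given to the width in the first pass.

## V. Construction of solutions

Since $\nu$ is exponentially small, powers of $\lambda$ are often immaterial. We write $O_*(\cdot)$ for a bound that holds up to such a power. Put
$$\varphi=(1+X^2)F(X),\qquad p=\dot X,\qquad \Lambda(h)=\ln^3(2+1/h).$$

Fast solutions are easily dealt with. While $P\ge\sqrt{h/2}$ and $|x|\le1/10$, (8) gives $|\zeta|\le C/(\lambda\sqrt h)$, and then (9) gives $P^2\ge2h-C/h$. So incoming solutions with $h$ above a fixed constant $H$ never turn. From now on $h\le H$. In this range, $\int\varphi/(h+F)\,dX\le C\Lambda(h)$.

### A. Incoming solutions

For $X\le0$, let $\zeta_h(X)$ describe the incoming solution of energy $h>0$. Let $\zeta_0$ describe the solution of Lemma 2.

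**Lemma 3.** *For $0\le h\le H$ and $X\le0$,*
$$
|\zeta_h|+|d\zeta_h/dX|\le C\lambda^{-2}\varphi,\qquad P^2=2(h+F)\,[1+O(\lambda^{-2})]. \tag{25}
$$
*For $0\le k<h\le H$,*
$$
|\zeta_h-\zeta_k|\le C\lambda^{-2}(h-k)\Lambda(h). \tag{26}
$$

*Proof.* We continue from $X=-\infty$, assuming $|x|(10+|X|)\le1$ and $h+F\le P^2\le4(h+F)$. Then $U_{xx}$, $U_{xX}$, $U_{xxX}$ and $U_{xXX}$ are $O(\varphi)$, and $\dot p=O(p^2+p|\dot\zeta|)$. Differentiating (8) shows that $\chi=\dot\zeta-U_{xX}\,p/(m\lambda^2)$ satisfies
$$
\dot\chi=-i\lambda\chi+O(\lambda^{-1}\varphi|\chi|)+O(\lambda^{-2}\varphi p^2).
$$
The integral $\int\varphi\,dX/p$ is bounded, and $\int_{-\infty}^X\varphi p\,dX\le C\varphi p$. Gronwall's inequality gives $|\chi|\le C\lambda^{-2}\varphi p$. This proves the first part of (25), and (9) gives the second. Both improve on the assumptions, so the continuation reaches $X=0$.

Next compare two solutions at equal $X$, and set $\Delta=\zeta_1-\zeta_2$. Assume $|x_j|\le1/10$, $P_1^2\asymp h_1+F$ and $0<P_2\le CP_1$. The gradient of $P^2/2$ in $(x,q)$ has length $m\lambda|\dot\zeta|$, so
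$$
P_1^2-P_2^2=2(h_1-h_2)+O\big(\lambda|\dot\zeta_2||\Delta|+\lambda^2|\Delta|^2\big). \tag{27}
$$
Also
$$\frac{d\Delta}{dX}=\frac{\dot\zeta_1-\dot\zeta_2}{p_1}+\Big(\frac{p_2}{p_1}-1\Big)\frac{d\zeta_2}{dX},\qquad U_{xx}=O(e^{-3|X|/2}).$$
With $s$ the time along the first solution, it follows that
$$
\Big|\frac{d(e^{i\lambda s}\Delta)}{dX}\Big|\le\frac C\lambda e^{-|X|/2}|\Delta|
+C\Big|\frac{d\zeta_2}{dX}\Big|\Big(|\Delta|+\frac{|h_1-h_2|+\lambda|\dot\zeta_2||\Delta|+\lambda^2|\Delta|^2}{P_1^2}\Big). \tag{28}
$$
If $\zeta_2$ obeys (25), this simplifies to
$$
\Big|\frac{d(e^{i\lambda s}\Delta)}{dX}\Big|\le\frac C\lambda e^{-|X|/2}|\Delta|+C\varphi\,\frac{\lambda^{-2}|h_1-h_2|+|\Delta|^2}{h_1+F}. \tag{29}
$$
For two incoming solutions, $|\Delta|\le C\lambda^{-2}\varphi$. Gronwall's inequality then gives (26). ∎

### B. The motion after a pass

By symmetry, $\zeta_h^+(X)=\overline{\zeta_h(-X)}$, $X\ge0$, describes a solution that leaves without oscillation. Define $L$ by $F(L)=\nu^{6/5}$, so that $L\asymp\lambda$.

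**Lemma 4.** *Let a solution with $0<h\le H$ cross $X=0$ at $s=0$ with $P>0$. Set $\Delta=\zeta-\zeta_h^+(X)$, with initial value $\Delta_0$.*

*(a) There is a constant $c_2>0$ such that, if $\lambda|\Delta_0|\le c_2\sqrt h$, the solution never turns.*

*(b) Fix $C_3$, and let $h\le C_3\nu^2$ and $\lambda|\Delta_0|\le C_3\nu$. Then the solution reaches $X=L$, and $e^{i\lambda s}\Delta=\Delta_0+O(\nu/\lambda^2)$ while $P>0$. It turns if $h-\frac12m\lambda^2|\Delta_0|^2<-C\nu^2/\lambda$, and it does not turn if this quantity exceeds $C\nu^2/\lambda$.*

*(c) If the solution in (b) turns, it returns to $X=0$. On the way back, $e^{i\lambda s}[\zeta-\zeta_h(-X)]=\Delta_0+O(\nu/\lambda^2)$.*

*Proof.* (a) While $\lambda|\Delta|\le2c_2\sqrt h$, (27) gives $P^2\asymp h+F$ if $c_2$ is small. By (29), $|\Delta|$ grows by at most the factor $\exp[C\lambda^{-1}(1+\sqrt h\,\Lambda(h))]=1+O(1/\lambda)$. So the bound persists.

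(b) For $X\le L$ we have $F\gg\nu^2$. Thus (27) gives $P^2\asymp F$, and (29) gives the estimate.

For $X\ge L$ we continue under the assumption $|\zeta|\le C\nu/\lambda$. In this region,
$$
F(\alpha)\asymp-F'(\alpha)\asymp F''(\alpha)\le C\nu^{6/5}e^{-3(X-L)/2},\qquad |G(\alpha)|+|G'(\alpha)|\le CXF(\alpha). \tag{30}
$$
Let $P_e\ge0$ be the value of $P$ at the end of the time interval considered. Since $d(P^2/2)/dX=(1-x)^2F'(\alpha)$,
$$
0\le P-P_e\le(P^2-P_e^2)^{1/2}\le C\nu^{3/5}e^{-3(X-L)/4}.
$$
An integration by parts now gives, for each fixed $k$,
$$
\int X^kF(\alpha)\,ds\le C\int X^k|dP|=O_*(\nu^{3/5}). \tag{31}
$$
By (8),
$$
\frac d{ds}\Big[e^{i\lambda s}\Big(\zeta-\frac{G(\alpha)}{m\lambda^2}\Big)\Big]=-e^{i\lambda s}\frac{G'(\alpha)}{m\lambda^2}\big[(1-x)p-\lambda qX\big].
$$
The two terms on the right have integrals $O_*(\nu^{6/5})$ and $O_*(\nu^{8/5})$. Moreover, $G(\alpha)$ and $\zeta_h^+$ are $O_*(\nu^{6/5})$. So $e^{i\lambda s}\Delta$ changes by only $O_*(\nu^{6/5})$ beyond $L$, which closes the continuation.

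For $X\ge L$, (9) now reads
$$\tfrac12P^2-U=h-\tfrac12m\lambda^2|\Delta_0|^2+O(\nu^2/\lambda).$$
If the right side stays positive, $P$ cannot vanish. If it stays below a negative constant, $X$ is bounded. Then $\dot P$ is bounded above by a negative constant, and $P$ reaches zero.

(c) Apply the same estimates to the time-reversed solution, continuing backward from its turning point. ∎

For the incoming solution, (26) gives
$$\Delta_0=2i\operatorname{Im}\zeta_h(0)=2iq_0+O(\lambda^{-2}h\Lambda(h)).$$
If $C_3$ is large, part (a) applies whenever $C_3\nu^2\le h\le H$, and part (b) covers all smaller $h$. The incoming solution therefore turns for $h<\frac12\nu^2(1-C/\lambda)$ and does not turn for $h>\frac12\nu^2(1+C/\lambda)$.

### C. Uniqueness of the critical velocity

Consider an incoming solution that turns, with $h\ge\nu^5$. Let $\delta=\partial/\partial h$.

For $0\le X\le L$ we differentiate at fixed $X$. Here $|\dot\zeta|\le C(\lambda^{-2}\varphi P+\nu)$ and $P\ge c\nu^{3/5}$. Dividing (28) by $|h_1-h_2|$ and passing to the limit gives
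$$
\frac{d|\delta\zeta|}{dX}\le C\Big(\frac{e^{-X/2}}\lambda+\frac{|\dot\zeta|}P+\frac{\lambda|\dot\zeta|^2}{P^3}\Big)|\delta\zeta|+\frac{C|\dot\zeta|}{P^3}.
$$
The coefficient of $|\delta\zeta|$ has a bounded integral, because $\nu^2/P^3\le C\nu^{1/5}$. The last term has integral $O_*(\nu^{-4/5})$, and $\delta\zeta=O_*(1)$ at $X=0$ by (26). Using (27), we find at $X=L$
$$
\delta\zeta=O_*(\nu^{-4/5}),\qquad P\,\delta P=1+O_*(\nu^{1/5}),\qquad \delta P\asymp\nu^{-3/5}. \tag{32}
$$

Beyond $L$ we differentiate at fixed $\sigma$, the time elapsed since $X=L$. Then $\delta X=0$ at $\sigma=0$. With $\delta\alpha=(1-x)\delta X-X\delta x$,
$$
\delta\dot X=\frac{\delta P}{(1-x)^2}+\frac{2P\,\delta x}{(1-x)^3},\qquad
\delta\dot P=F''(\alpha)\,\delta\alpha,\qquad
\delta\dot\zeta=-i\lambda\,\delta\zeta+\frac{iG'(\alpha)}{m\lambda}\delta\alpha .
$$
Let $I(\sigma)=\delta P|_{\sigma=0}+\int_0^\sigma|\delta\dot P|$. By (30) and (32),
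$$|\delta\zeta|=O_*(\nu^{-1/5}+X)\,I.$$
Up to the turning point, $P\le C\nu^{3/5}e^{-3(X-L)/4}$, so $P|\delta x|=O_*(\nu^{2/5})I$.

As long as $\delta P\ge I/2$, it follows that $\delta X$ increases, and so is nonnegative. The negative part of $\delta\dot P$ is then at most $F''(\alpha)X|\delta x|$. By (31), its integral is $O_*(\nu^{2/5})I$. Hence, all the way to the turning point,
$$
\delta P=I\,[1+O_*(\nu^{2/5})],\qquad \delta\dot X=\delta P\,[1+O_*(\nu^{2/5})]. \tag{33}
$$

Mark values at the turning point with an asterisk. The zero of $P$ is simple, so the set of turning energies is open, and
$$
\frac{d\sigma_*}{dh}=\frac{\delta P}{|F'(\alpha_*)|}>0. \tag{34}
$$
Suppose a component of this set had a left endpoint $h'>0$. Then $h'\approx\nu^2/2$ by section V B, and the solution with energy $h'$ never turns. By continuity, $\sigma_*\to\infty$ as $h\downarrow h'$, which contradicts (34).

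The turning energies therefore form a single interval $(0,h_c)$, with $h_c=\frac12\nu^2[1+O(1/\lambda)]$. For $h\ge h_c$, $X$ increases for all time. It is unbounded, since otherwise $P$ would reach zero. Finally $v_c=4\sqrt{2\beta h_c}$, and (24) gives (6). This proves Theorem 1. ∎

### D. Exact resonances

An incoming solution is an exact two-pass resonance if and only if it turns with $q_*=0$. Indeed, if $P=q=0$ at some time, the solution is symmetric under time reversal about that time. Conversely, the time reverse of a resonance is an incoming solution with the same velocity. It therefore coincides with the original, and the center of symmetry is the only turning point.

Let $s_*$ be the time from the first pass to the turning point. By Lemma 4,
$$
\zeta_*=2iq_0\,[1+O(1/\lambda)]\,e^{-i\vartheta},\qquad \vartheta=\lambda s_*+O(1/\lambda), \tag{35}
$$
where the bracket is real. The resonance condition is $\vartheta=(n+\frac12)\pi$.

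At the turning point, (9) gives $F(\alpha_*)\le C\nu^2$, and so $X_*F(\alpha_*)=O_*(\nu^2)$. By (33) and (34), $|\delta\zeta/\zeta_*|=O_*(\nu^{4/5})\,d\sigma_*/dh$. Consequently
$$
\frac{d\vartheta}{dh}=-\operatorname{Im}\frac{\delta\zeta+\dot\zeta\,d\sigma_*/dh}{\zeta_*}=[\lambda+o(1)]\frac{d\sigma_*}{dh}>0 .
$$
The range $h\ge\nu^5$ includes all $v\ge v_c^2$, and $\vartheta\to\infty$ as $h\uparrow h_c$. So there is exactly one resonance $v_n$ for each $n\ge n_0$, and $v_n\uparrow v_c$.

Let $s_2(h)$ be the time of the second pass, which is continuous in $h$. After the mirror map, Lemma 4(c) shows that the second pass starts with
$$
\Delta_0=2iq_0\,(1+e^{-i\lambda s_2})+O(\nu/\lambda^2).
$$
At $v_n$ this quantity is exactly zero, by symmetry. Lemma 4(a) then shows that nearby solutions also escape after two passes.

At $v_n$ we also have $\lambda s_2=2\lambda s_*=(2n+1)\pi+O(1/\lambda)$. So $\lambda s_2=(2n+2)\pi$ somewhere between $v_n$ and $v_{n+1}$. There $\frac12m\lambda^2|\Delta_0|^2\approx2\nu^2>h$, and the solution turns again and makes a third pass.

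### E. Location of the resonances

We first relate $X_*$ to $h_c-h$. For $X\ge L$ put
$$\mathcal E=\delta\big(\tfrac12P^2-F(X)\big)=P\,\delta P+|F'(X)|\,\delta X.$$
Both terms are nonnegative, and $\mathcal E=1+O_*(\nu^{1/5})$ at $X=L$. If $X_*\le\nu^{-2/5}$, the variational equations give
$$
|\dot{\mathcal E}|\le C\nu XF\,(\delta P+P\,\delta X)+CXFP|\delta x|,\qquad F=F(X).
$$
By (33) and an integration by parts, $\int F(\delta P+P\,\delta X)\,ds\le CX_*\max\mathcal E$. By (31), the last term has integral $O_*(\nu^{2/5})\max\mathcal E$. Hence $\mathcal E=1+O_*(\nu^{1/5})$ throughout. At the turning point $dX_*/dh=\delta X$, so
$$
-\frac{dF(X_*)}{dh}=1+O_*(\nu^{1/5}),\qquad X_*\le\nu^{-2/5}. \tag{36}
$$

For any value of $X_*$, the bound on $P$ and (33) give
$$
\sigma_*\ge c\nu^{-3/5}e^{3(X_*-L)/4},\qquad \frac{dX_*}{dh}\ge c\nu^{-3/5}\sigma_*. \tag{37}
$$
Since $X_*\to\infty$ as $h\uparrow h_c$, the energies with $X_*>\nu^{-2/5}$ fill an interval of length at most $\exp(-\nu^{-2/5}/2)$. Integrating (36), we obtain
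$$
M^2:=2F(X_*)=2(h_c-h)\,[1+O_*(\nu^{1/5})],\qquad X_*\le\nu^{-1/3}. \tag{38}
$$
By (35) and (37), this range includes every resonance with $n\le\exp(v_c^{-1/12})$.

Next we compute $s_*$. On $[L,X_*]$, integration of $d(P^2/2)/dX$ gives $P^2=(2F-M^2)[1+O(\nu X_*)]$. The time spent in $[0,L]$ is $O(\nu^{-3/5})$, whereas $M\le C\nu$. Thus
$$
s_*=[1+O(\nu^{2/5})]\int_0^{X_*}\frac{dX}{\sqrt{2F-M^2}} .
$$
Put $X=X_*-y$ and $k=1-1/(2X_*)$. For $y\le X_*/2$,
$$\ln\frac{F(X)}{F(X_*)}=2ky\,\Big[1+O\Big(\frac{1+y}{X_*^2}\Big)\Big].$$
The remaining values of $y$ make a relative contribution that is exponentially small in $X_*$. Since $\int_0^\infty(e^{2ky}-1)^{-1/2}dy=\pi/(2k)$,
$$
s_*=\frac\pi{2kM}\,[1+O(X_*^{-2}+\nu^{2/5})]. \tag{39}
$$

The resonance condition now gives $M=\lambda/[k(2n+1)]$, with the same relative error. Because $\ln n\ge c\lambda$, it follows that $X_*=\ln n+O(\ln\ln n)$. In the stated range of $n$, the error in (38) is smaller than $\ln^{-2}n$. The relation $v_c^2-v_n^2=32\beta(h_c-h)$ then gives (7).

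At $v=v_c^2$, Lemma 4 gives $X_*=O(\lambda)$. Equations (35), (38) and (39) then yield $n_0\sim2/(\pi v_c)$. This proves Theorem 2. ∎

## VI. Comparison with the linearized theory

Replacing $S$ by its first term $b_0=1$ in (6) recovers exactly the Melnikov formula (2). The other terms come from the back-reaction of the width on the motion. On the real axis, each order of this back-reaction is smaller than the last by $\lambda^{-2}$. Near $iT$, however, it is more singular by $(T+iu)^{-2}$, and the two factors balance in a Fourier transform at frequency $\lambda$.

The failure is not caused only by linearizing the width. The simplified model of [6] corresponds to $x=w-1$ and $U=F(X)+G(X)x$, with the factor $(1-x)^2$ omitted from (12). The estimates of section IV hold unchanged for it, and (21) becomes
$$
\xi_{\tau\tau}=-\frac6{25}\big(\xi^{-4}+4Y\xi^{-5}\big),\qquad Y-Y_{\tau\tau}=\frac{18}{25}\xi^{-4}.
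$$
If $f_n$ now denotes the coefficients of $\xi^{-4}$, the $b_n$ are again positive, with $b_1=27/130$. Their sum converges by (22). So even in that model, the zero-energy amplitude $|q_0|$ exceeds its Melnikov value by a limiting factor of at least $157/130$.

The leading term of (7) confirms the resonance law of [6]. The logarithmic term agrees with the refined period found there, once its correction factor is squared in passing from period to energy.

The variables (8) also give the nonlinear period of the free width oscillation exactly. In the original time it is $\frac{\pi^2}2(1-|\zeta|^2)^{-3/2}$, and near the threshold $|\zeta|^2=3v_c^2/16$. The values $v_c=0.19$ and $0.86$ reported in [6], for $\beta=0.05$ and $0.2$, give periods $4.99$ and $6.17$. The fitted values in that paper are $5.00$ and $6.20$, the latter for resonances 11 to 20.

## VII. Conclusion

For weak cross-phase modulation, the fully nonlinear Ueda–Kath model has a single critical velocity, with infinitely many separate two-pass windows accumulating at it. The Melnikov method gives the correct exponential rate and the correct power of $\beta$. Its constant is too small by the factor $S$, which lies between 3 and 4 and can be computed to any accuracy from (23).

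These results are asymptotic, and we have not made the admissible range of $\beta$ explicit. At $\beta=0.05$ the error scale $\beta^{1/5}$ is about $0.55$. Theorem 1 therefore makes no prediction there, and it does not conflict with the agreement between simulation and the two-term Melnikov formula reported in [6].

The theorems concern the reduced model (4). The corresponding problem for the partial differential equations (1), in which energy also escapes as radiation, is not addressed here.
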